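\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\Exp}{\mathtt{exp}}
\newcommand{\Comm}{\mathtt{comm}}
\newcommand{\Nat}{\mathtt{nat}}
\newcommand{\Acc}{\mathtt{acc}}
\newcommand{\Var}{\mathtt{var}}
\newcommand{\kw}[1]{\mathtt{#1}}
\newcommand{\op}[1]{\mathsf{#1}}
\newcommand{\lto}{\multimap}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Path}{\mathrm{Path}}
\newcommand{\Def}{\mathrm{Def}}
\newcommand{\src}{\mathrm{src}\,}
\newcommand{\id}{\mathsf{id}}
\newcommand{\ev}{\Downarrow}

\title{A graph model for imperative computation with passivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
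\maketitle

\begin{abstract}
McCusker's graph model, which is concretely Reddy's object-spaces model, is fully abstract for the affine core of Reynolds's Syntactic Control of Interference. That core omits passive types, and with them read-only sharing and recursive procedures.

We extend the theorem to the language with passivity, including higher-order passive procedures, block expressions and recursion at every type. Sequences of events are replaced by paths, whose edges are events and whose vertices are passive values. The resulting model is inequationally fully abstract at all types. It needs no quotient, and no parallel or nondeterministic construct is added to the language. On the affine core it is McCusker's model, and on the purely functional types it is Milner's model of PCF.
\end{abstract}

\section{Introduction}

Reynolds's Syntactic Control of Interference (SCI)~\cite{Rey78} rests on two ideas. The first is that a procedure and its argument should not share identifiers. The second is that sharing is harmless when it is \emph{passive}, that is, when the store is only read. McCusker~\cite{McC02,McC10} proved that Reddy's model~\cite{Red96}, presented as a graph model, is fully abstract for the language based on the first idea alone. We call that language \emph{basic SCI}. It has no passive types, no contraction and no recursive procedures.

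In this paper we prove full abstraction for the language based on both ideas. We use the SCIR typing discipline of O'Hearn, Power, Takeyama and Tennent~\cite{OPTT}, with products, procedure types and passive procedure types nested without restriction. (The further tensor type of~\cite{OPTT} is not treated.) The main result, Theorem~\ref{thm:fa}, says that at every type the contextual preorder coincides with the order of the model.

Passivity presents a new difficulty. In basic SCI every use of an argument is an event, so a testing context can count the uses and answer each one separately. For this reason the undefinable elements of the model do no harm. A passive argument cannot count its uses, and must answer them all by a single sequential function. Indeed the language now contains PCF.

Our model keeps the two kinds of behaviour apart. An argument is observed along a \emph{path}
\[
p_0\;a_1\;p_1\cdots a_n\;p_n,
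\]
where the $a_i$ are events and $p_i$ is a passive value available after the $i$th event. Events are combined freely, as in McCusker's model. Only passive values are subject to a sequentiality constraint, which we express by logical relations. The two parts are defined together, since passive procedures are themselves described by events.

We also identify the two extremes of the model. On basic SCI it is McCusker's model, and on PCF it is Milner's (Theorems~\ref{thm:basic} and~\ref{thm:pcf}). Hence the language is a conservative extension of both.

\subsection{Related work}

The closest earlier result is the full abstraction theorem of~\cite{McC02,McC10}. Our terms $\op{test}$ and $\op{produce}$ adapt the ones used there. The idea of placing passive observations between active events is Reddy's~\cite{Red94,Red96}. His model of passivity uses coherence spaces, so its passive functions are stable and need not be sequential. Functor-category models of interference control appear in~\cite{OH93,OPTT}, and categorical models of SCIR are studied further in~\cite{McC07}.

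Wall and McCusker developed game semantics for interference control, with full abstraction for basic SCI~\cite{Wall}. Laird~\cite{Lai08} proved that equivalence is decidable in finitary basic SCI, and gave a fully abstract model for an extension with control. Abramsky and McCusker~\cite{AM99} obtained full abstraction for Idealized Algol with passive expressions by a quotient of a games model; that language does not control interference. Bunting and Murawski~\cite{BM25} give a fully abstract operational trace semantics for a different discipline of sharing, reachability types. We know of no earlier full abstraction theorem for the passive types of SCIR.

The use of logical relations to select sequential values comes from Sieber~\cite{Sie92}, Jung and Tiuryn~\cite{JT93} and, most directly, O'Hearn and Riecke~\cite{OR95}. Definable finite projections go back to Milner~\cite{Mil77}.

\section{Syntactic Control of Interference with passivity}\label{sec:lang}

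The types, and among them the \emph{passive} types $\varphi$, are
\begin{align*}
A&::=\Exp\mid\alpha\mid A\times A\mid A\lto A\mid P(A\lto A),
&\alpha&::=\Comm\mid\Nat\mid\Acc,\\
\varphi&::=\Exp\mid\varphi\times\varphi\mid A\lto\varphi\mid P(A\lto A).
\end{align*}
Here $\Exp$ is the type of natural-number expressions without side effects. The type $P(A\lto B)$ consists of procedures that write to no global variable. Whenever we write $PA$, it is understood that $A$ is a procedure type.

A phrase of an \emph{active ground type} $\alpha$ receives a question in $Q_\alpha$, may change the store, and gives an answer in $V_\alpha$. We take
\[
V_\Nat=Q_\Acc=\N,\qquad Q_\Comm=V_\Comm=Q_\Nat=V_\Acc=\{0\}.
\]
The letter $\beta$ ranges over $\Exp$ and the active ground types. As in~\cite{OPTT}, $\Var$ abbreviates $(\Exp\lto\Comm)\times\Exp$, and we write $!X$ for $\pi_2X$.

A context $W=\Pi\mid\Gamma$ consists of disjoint finite sets of \emph{passive} and \emph{active} typed identifiers. The rules are as follows, where contexts joined by commas must be disjoint.
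\begin{gather*}
\frac{}{\;\mid x:A\vdash x:A}\qquad
\frac{\Pi\mid\Gamma\vdash M:A}{\Pi,\Pi'\mid\Gamma,\Gamma'\vdash M:A}\qquad
\frac{\Pi,x:A,y:A\mid\Gamma\vdash M:B}{\Pi,x:A\mid\Gamma\vdash M[x/y]:B}\ \text{contraction}\\[1ex]
\frac{\Pi\mid x:A,\Gamma\vdash M:\varphi}{\Pi,x:A\mid\Gamma\vdash M:\varphi}\ \text{passification}\qquad
\frac{\Pi,x:A\mid\Gamma\vdash M:B}{\Pi\mid x:A,\Gamma\vdash M:B}\ \text{activation}\\[1ex]
\frac{\Pi\mid\Gamma,x:A\vdash M:B}{\Pi\mid\Gamma\vdash\lambda x.M:A\lto B}\qquad
\frac{\Pi\mid\Gamma\vdash M:A\lto B\quad\Pi'\mid\Gamma'\vdash N:A}{\Pi,\Pi'\mid\Gamma,\Gamma'\vdash MN:B}\\[1ex]
\frac{W\vdash M:A\quad W\vdash N:B}{W\vdash\langle M,N\rangle:A\times B}\qquad
\frac{W\vdash M:A_1\times A_2}{W\vdash\pi_iM:A_i}\\[1ex]
\frac{\Pi\mid\;\vdash M:A}{\Pi\mid\;\vdash\kw{promote}\,M:PA}\qquad
\frac{W\vdash M:PA}{W\vdash\kw{derelict}\,M:A}
\end{gather*}
There are constants $\Omega:A$ and $Y:P(A\lto A)\lto A$ for every $A$, and the \emph{ground operations}
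\[
\begin{array}{lll}
n:()\to\Exp&\odot:(\Exp,\Exp)\to\Exp&\kw{if}:(\Exp,\beta,\beta)\to\beta\\
\kw{skip}:()\to\Comm&{;}:(\Comm,\Comm)\to\Comm&{:=}:(\Var,\Exp)\to\Comm\\
\kw{call}:(\alpha,\Var)\to\Comm&\kw{mk}_\alpha:(\Var\lto\Comm)\to\alpha&\kw{do}:(\Var\lto\Comm)\to\Exp.
\end{array}
\]
The operands and the result of a ground operation are typed in one shared context. For the block expression $\kw{do}$, this context must have no active identifiers. The operation $\kw{mk}_\Comm$ is written $\kw{new}$.

The symbol $\odot$ ranges over a set of arithmetic operations that includes addition and truncated subtraction. We can therefore express comparisons, with $0$ for truth. We write $\op{assert}(E)$ for $\kw{if}(E,\kw{skip},\Omega)$.

\paragraph{Note.} The types $\Nat$ and $\Acc$ are present so that the language contains basic SCI. All results before Section~\ref{sec:basic} hold, with the same proofs, if they are omitted. Then $\kw{call}$ is definable from the other operations, and we have the tensor-free language of~\cite{OPTT} over one data type, with its first-order and block constants written as operations.

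\medskip
\emph{Head reduction} is generated by
\begin{gather*}
(\lambda x.M)N\to M[N/x],\qquad \pi_i\langle M_1,M_2\rangle\to M_i,\\
\kw{derelict}(\kw{promote}\,M)\to M,\qquad YM\to(\kw{derelict}\,M)(YM),
\end{gather*}
and is closed under the contexts $[-]N$, $\pi_i[-]$ and $\kw{derelict}[-]$. A store $\sigma$ assigns numbers to finitely many identifiers $\ell$ of type $\Var$. The judgment $\sigma,E\ev n$ says that the expression $E$ has value $n$. The judgment $\sigma,M\ev^q_v\sigma'$ says that $M$ answers $v$ to the question $q$ and leaves the store $\sigma'$; we omit $q$ and $v$ when both are $0$. If $M\to M'$, then $M$ evaluates as $M'$ does. The remaining rules are these.
\begin{enumerate}
\item[(E1)] $\sigma,n\ev n$ and $\sigma,!\ell\ev\sigma(\ell)$. Also $\sigma,E_1\odot E_2\ev n_1\odot n_2$ if $\sigma,E_i\ev n_i$ for $i=1,2$.
\item[(E2)] In $\sigma$, the term $\kw{if}(E,M,N)$ evaluates as $M$ if $\sigma,E\ev0$, and as $N$ if $\sigma,E\ev n>0$.
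\item[(E3)] $\sigma,\kw{skip}\ev\sigma$. Also $\sigma,(M;N)\ev\sigma''$ if $\sigma,M\ev\sigma'$ and $\sigma',N\ev\sigma''$.
\item[(E4)] $\sigma,(\pi_1\ell)E\ev(\sigma\mid\ell\mapsto n)$ if $\sigma,E\ev n$.
\item[(E5)] $\sigma,X:=E\ev\sigma'$ if $\sigma,E\ev n$ and $\sigma,(\pi_1X)n\ev\sigma'$.
\item[(E6)] $\sigma,\kw{call}(M,X)\ev\sigma''$ if $\sigma,!X\ev q$ and $\sigma,M\ev^q_v\sigma'$ and $\sigma',(\pi_1X)v\ev\sigma''$.
\item[(E7)] $\sigma,\kw{mk}_\alpha(F)\ev^q_{[m]}\sigma'$ if $q\in Q_\alpha$ and $(\sigma\mid\ell\mapsto q),F\ell\ev(\sigma'\mid\ell\mapsto m)$.
\item[(E8)] $\sigma,\kw{do}(F)\ev m$ if $(\sigma\mid\ell\mapsto0),F\ell\ev(\sigma'\mid\ell\mapsto m)$ for some $\sigma'$.
\end{enumerate}
In the last two rules $\ell$ is fresh, and $[m]$ means $m$ if $V_\alpha=\N$ and $0$ otherwise.

For a closed command, $M\ev$ means that $M$ terminates in the empty store. A \emph{program context} $C[-]$ for $W$ and $A$ is a derivation of a closed command from the hypothesis $W\vdash[-]:A$. For $W\vdash M,N:A$, we write $M\lesssim N$ if $C[M]\ev$ implies $C[N]\ev$ for all such contexts.

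\section{A model based on paths}\label{sec:paths}

We first describe the shape of the model and the operations used to interpret terms. The choice of passive values is made in the next section. A \emph{cpo} is a directed-complete poset with a least element.

\subsection{Interfaces and maps}

\begin{definition}
An \emph{interface} $X$ consists of a cpo $D_X$ of \emph{passive values} and a poset $T_X$ of \emph{events}. A \emph{path} of length $n\geq0$ is a sequence $p_0a_1p_1\cdots a_np_n$ with $a_i\in T_X$, whose \emph{vertices} $p_i$ are compact elements of $D_X$. Its source is $p_0$ and its target is $p_n$. Paths of equal length are ordered pointwise, giving a poset $\Path(X)$.
\end{definition}

The concatenation $ss'$ is defined when the target of $s$ is the source of $s'$, and identifies these two vertices. A path of length $0$ is called \emph{constant}, and is identified with its vertex. The definitions below make sense for all interfaces. In the lemmas of this section we assume that the cpos are algebraic.

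A \emph{world} $W$ is a finite set of names, each carrying an interface and marked active or passive. We put $D_W=\prod_{w\in W}D_w$. A path of $W$ is a tuple $s=(s_w)_{w\in W}$ of paths in which $s_w$ is constant for every passive $w$. Order, source $\src s$, target and concatenation are componentwise.

The world $W^\flat$ is $W$ with every name made passive, and $W$ is \emph{passive} if $W=W^\flat$. Two worlds are \emph{independent} if each name they share is passive in both. We use the same terminology for contexts.

\begin{definition}
A \emph{map} $f:W\to X$ consists of a continuous function $f^\circ:D_W\to D_X$ and a relation $f^\bullet\subseteq\Path(W)\times T_X$ which is upward closed in its first argument and downward closed in its second.

We write $s\mathrel{f^\dagger}q_0b_1q_1\cdots b_nq_n$ if $s=s^1\cdots s^n$, where $s^j$ runs from $p_{j-1}$ to $p_j$, and
\[
(s^j,b_j)\in f^\bullet\quad(1\leq j\leq n),\qquad q_j\sqsubseteq f^\circ(p_j)\quad(0\leq j\leq n).
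\]
For $n=0$ this requires $s$ to be the constant path $p_0$.
\end{definition}

Maps $W\to X$ form a cpo, ordered pointwise in $f^\circ$ and by inclusion in $f^\bullet$. A map on the empty world is \emph{closed}; it is a passive value together with a downward closed set of events. If $W$ is passive and $d\in D_W$, then $f$ has a closed instance
\[
f(d)=\bigl(f^\circ(d),\ \{a\mid(p,a)\in f^\bullet\text{ for some compact }p\sqsubseteq d\}\bigr).
\]
The identity $\id_x$ on one active name has $\id_x^\circ$ the identity function and $\id_x^\bullet=\{(pap',b)\mid b\leq a\}$. Thus $s\mathrel{\id_x^\dagger}t$ if and only if $t\leq s$.

Write $W\leq W'$ if $W'$ contains the names of $W$, and those active in $W$ are active in $W'$. A map on $W$ can then be \emph{weakened} to $W'$: its function ignores the new names, and its paths are arbitrary constant paths on them. We usually leave weakening implicit.

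A \emph{substitution} $\eta$ for a world $U$ gives, for each $x\in U$, a map $\eta_x$ from some world $W_x$ to the interface of $x$. The $W_x$ must be pairwise independent, and $W_x$ must be passive when $x$ is. Put $W=\bigcup_xW_x$, and let $\eta^\circ:D_W\to D_U$ be the tuple of the $\eta_x^\circ$. Write $s\mathrel{\eta^\dagger}t$ if $s|_{W_x}\mathrel{\eta_x^\dagger}t_x$ for all $x$. For $f:U\to X$ define $f[\eta]:W\to X$ by
\[
f[\eta]^\circ=f^\circ\circ\eta^\circ,\qquad
f[\eta]^\bullet=\{(s,b)\mid\exists t.\ s\mathrel{\eta^\dagger}t,\ (t,b)\in f^\bullet\}.
\]

\begin{lem}\label{lem:dagger}
$s\mathrel{f[\eta]^\dagger}u$ if and only if $s\mathrel{\eta^\dagger}t$ and $t\mathrel{f^\dagger}u$ for some $t$.
\end{lem}
\begin{proof}
Let $u=q_0b_1\cdots b_nq_n$. Suppose $t$ is given, with decomposition $t^1\cdots t^n$. This induces a decomposition of each $s|_{W_x}$. These decompositions agree on shared names, where $s$ is constant. So $s=s^1\cdots s^n$ with $s^j\mathrel{\eta^\dagger}t^j$, and the conditions on vertices follow by monotonicity.

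Conversely, suppose that $s=s^1\cdots s^n$ has boundary vertices $p_0,\dots,p_n$, that $q_j\sqsubseteq f^\circ(\eta^\circ(p_j))$, and that $s^j\mathrel{\eta^\dagger}t^j$ with $(t^j,b_j)\in f^\bullet$. We must adjust the $t^j$ so that they can be concatenated. By continuity choose compact $k_j\sqsubseteq\eta^\circ(p_j)$ with $q_j\sqsubseteq f^\circ(k_j)$. By algebraicity choose compact $r_j\sqsubseteq\eta^\circ(p_j)$ above $k_j$, the target of $t^j$ and the source of $t^{j+1}$, where these exist. Taking further finite upper bounds, we can arrange that $r_{j,x}=r_{i,x}$ whenever $p_j|_{W_x}=p_i|_{W_x}$.

Now raise the source and target of $t^j$ to $r_{j-1}$ and $r_j$. This is possible even when $t^j_x$ is constant, because then $s^j|_{W_x}$ is constant and so $r_{j-1,x}=r_{j,x}$. We still have $s^j\mathrel{\eta^\dagger}t^j$, and $(t^j,b_j)\in f^\bullet$ by upward closure. Take $t=t^1\cdots t^n$, or $t=r_0$ if $n=0$.
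\end{proof}

\subsection{Types and terms}

Types denote interfaces of the following form. The events of ground types are discretely ordered.
\[
\begin{array}{c|c|c}
A&D_A&T_A\\\hline
\Exp&\N_\bot&\emptyset\\
\alpha&\{\bot\}&Q_\alpha\times V_\alpha\\
B\times C&D_B\times D_C&T_B+T_C\\
B\lto C&\text{a set of continuous functions }D_B\to D_C&\Path(B)^{\mathrm{op}}\times T_C\\
PB&\text{a set of closed maps into }B&\emptyset
\end{array}
\]
The two unspecified sets will contain $\bot$, carry the inherited order, and be closed under directed suprema. Passive types have no events.

We write $*$ for the event of $\Comm$. At $\Var$ the passive values form $\N_\bot$, and the events are $\op{write}(p)=\mathrm{in}_1(p,*)$ for $p\in\N_\bot$. A path of $\Var$ is \emph{exact} if it has the form
\[
n_0\ \op{write}(n_1)\ n_1\cdots\op{write}(n_k)\ n_k\qquad(n_i\in\N).
\]

A derivation of $W\vdash M:A$ will denote a map $\sem M:W\to A$. Identifiers denote identities, $\Omega$ denotes $\bot$, and weakening is as above. Activation and passification leave the denotation unchanged; for passification this makes sense because its relation is empty. Contraction gives $y$ the same passive value and the same constant path as $x$. Pairs and projections act componentwise.

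For $h:(W,x:A)\to B$, and for $f:W\to(A\lto B)$ and $g:W'\to A$ with $W,W'$ independent, put
\begin{align*}
(\lambda x.h)^\circ(d)&=h^\circ(d,-),&
(\lambda x.h)^\bullet&=\{(s,(t,b))\mid((s,t),b)\in h^\bullet\},\\
(f\cdot g)^\circ(d)&=f^\circ(d|_W)\bigl(g^\circ(d|_{W'})\bigr),&
(f\cdot g)^\bullet&=\{(s,b)\mid\exists t.\ (s|_W,(t,b))\in f^\bullet,\ s|_{W'}\mathrel{g^\dagger}t\}.
\end{align*}
Application of terms in independent contexts is derivable by renaming and contraction, and denotes $f\cdot g$.

If $W$ is passive and $h:W\to A$, then $\op{pro}\,h:W\to PA$ is given by $(\op{pro}\,h)^\circ(d)=h(d)$. For $f:W\to PA$ on any world, $\op{der}f:W^\flat\to A$ is given by
\[
(\op{der}f)^\circ(d)=(f^\circ(d))^\circ,\qquad(\op{der}f)^\bullet=\{(p,a)\mid a\in(f^\circ(p))^\bullet\}.
\]
These interpret $\kw{promote}$ and $\kw{derelict}$. Numerals, arithmetic and the conditional at $\Exp$ have their usual pointwise meanings on $\N_\bot$. The remaining ground operations are given by
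\begin{align*}
\kw{skip}^\bullet&=\{(p,*)\mid p\text{ constant}\},\\
(f;g)^\bullet&=\{(ss',*)\mid(s,*)\in f^\bullet,\ (s',*)\in g^\bullet\},\\
\kw{if}(e,f,g)^\bullet&=\{(s,a)\in f^\bullet\mid e^\circ(\src s)=0\}\cup\{(s,a)\in g^\bullet\mid e^\circ(\src s)\in\N\setminus\{0\}\},\\
(x:=e)^\bullet&=\{(s,*)\mid\exists n\in\N.\ e^\circ(\src s)=n,\ (s,\op{write}(n))\in x^\bullet\},\\
\kw{call}(f,x)^\bullet&=\{(ss',*)\mid\exists q,v.\ x^\circ(\src s)=q,\ (s,(q,v))\in f^\bullet,\ (s',\op{write}(v))\in x^\bullet\},\\
\kw{mk}_\alpha(f)^\bullet&=\{(s,(q,[m]))\mid q\in Q_\alpha,\ (s,(r,*))\in f^\bullet\text{ for an exact $r$ from $q$ to $m$}\},\\
\kw{do}(f)^\circ(d)=m&\iff(r,*)\in f(d)^\bullet\text{ for an exact $r$ from $0$ to $m$}.
\end{align*}
Finally, put $Y^0=\Omega$ and $Y^{k+1}=\lambda z.(\kw{derelict}\,z)(Y^kz)$. These terms are typable because $z$ has passive type. Their denotations increase with $k$, and $\sem Y=\bigsqcup_k\sem{Y^k}$.

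Three of these operations are partial. Abstraction and promotion must take values in the chosen cpos, and the formula for $\kw{do}$ must give at most one $m$. Every operation is continuous, and has a domain of definition closed under directed suprema.

\begin{lem}\label{lem:equations}
Pairing, projections, application, $\op{pro}$, $\op{der}$ and the ground operations commute with substitution, where defined. Substituting $\eta$ into a weakened map discards the unused components of $\eta$. Substituting it into the contraction of $f$ gives $f[\eta,y\mapsto\eta_x]$. Moreover $\op{pro}$ and $\op{der}$ are mutually inverse, and
\[
\id_x[g]=g,\qquad(\lambda x.h)[\eta]\cdot g=h[\eta,x\mapsto g],\qquad\lambda x.(f\cdot\id_x)=f.
\]
\end{lem}
\begin{proof}
The displayed equations, and the claims about products and weakening, follow by unfolding the definitions. The claim for application is Lemma~\ref{lem:dagger} applied to the argument. For contraction, two compact elements below $\eta_x^\circ(p)$ have a compact upper bound below it.

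A map $h$ on a passive world is determined by its instances $h(d)$, and continuity gives $h[\eta](d)=h(\eta^\circ(d))$ and $(\op{der}f)(d)=f^\circ(d)$. This deals with $\op{pro}$, $\op{der}$ and $\kw{do}$. The other operations with result $\Exp$ act pointwise.

Each operation with active result has a relation of the form
\[
\{(s,b)\mid s\mathrel{\langle f_1,\dots,f_k\rangle^\dagger}u\text{ for some }(u,b)\in G\},
\]
with $G$ independent of the operands $f_i$. The events of $u$ are those required of the operands, in order, and any number that is tested is placed in the first vertex of $u$. So Lemma~\ref{lem:dagger} applies again.
\end{proof}

\subsection{Examples}

The denotation of $x:={!x}+1$ is generated by the paths $n\ \op{write}(n+1)\ \bot$. Reading $x$ contributes a vertex and no event. Hence $\kw{if}(!x,\kw{if}(!x,M,N),L)$ and $\kw{if}(!x,M,L)$ have the same denotation, although the corresponding terms of basic SCI are inequivalent. The interface of $\Comm\lto\Exp$ will be that of $\Exp$, which expresses that an expression cannot run a command on the global store and then undo it.

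\section{Sequential passive values}\label{sec:values}

\subsection{Systems of relations}

\begin{definition}
A \emph{system} $R$ has a set of names with algebraic interfaces. For every world $W$ over these names it specifies a set $R^\circ_\Exp(W)$ of continuous functions $D_W\to\N_\bot$, depending only on the names of $W$, and sets $R_\alpha(W)$ of maps $W\to\alpha$. These sets contain $\bot$ and are closed under directed suprema and weakening.
\end{definition}

We extend a system to all types. A continuous $h:D_W\to D_A$ belongs to $R^\circ_A(W)$ under the following conditions.
\begin{itemize}
\item At $\alpha$: always.
\item At $A_1\times A_2$: if $\pi_i\circ h\in R^\circ_{A_i}(W)$ for $i=1,2$.
\item At $B\lto C$: if the pointwise application of $h$ to $k$ lies in $R^\circ_C(W')$, whenever $W'$ contains the names of $W$ and $k\in R^\circ_B(W')$.
\item At $PB$: if $\op{der}(h,\emptyset)\in R_B(W^\flat)$.
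\end{itemize}
For $A$ other than $\alpha$, a map $f:W\to A$ belongs to $R_A(W)$ if $f^\circ\in R^\circ_A(W)$ and the following further conditions hold.
\begin{itemize}
\item At $A_1\times A_2$: $\pi_if\in R_{A_i}(W)$ for $i=1,2$.
\item At $B\lto C$: $f\cdot g\in R_C(W\cup W')$ whenever $W'$ is independent of $W$ and $g\in R_B(W')$.
\end{itemize}

\begin{definition}\label{def:model}
A system is \emph{sequential} if the sets $R_A(W)$ are closed under the ground operations. In particular, $\kw{do}(f)$ must be defined when $W$ is passive and $f\in R_{\Var\lto\Comm}(W)$.

The cpo $D_{B\lto C}$ consists of the continuous functions $D_B\to D_C$ that satisfy the condition for $R^\circ_{B\lto C}(\emptyset)$ in every sequential system. A closed map into $B$ is \emph{invariant} if it lies in $R_B(\emptyset)$ for every sequential system. The cpo $D_{PB}$ consists of the invariant maps.
\end{definition}

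There is no circularity here. The ground operations mention only ground types and subtypes of $\Var\lto\Comm$, and the procedure types among these have just one passive value. So the class of sequential systems is fixed first. The interfaces and relations are then defined together, by induction on types.

\begin{lem}\label{lem:closure}
Let $R$ be sequential.
\begin{enumerate}
\item[(i)] The sets $R_A(W)$ and $R_A^\circ(W)$ contain $\bot$ and are closed under directed suprema and weakening. The latter depends only on the names of $W$.
\item[(ii)] $R_A^\circ(W)$ contains all constant functions into $D_A$.
\item[(iii)] If $A$ is passive, then $f\in R_A(W)$ if and only if $f^\circ\in R_A^\circ(W)$.
\end{enumerate}
\end{lem}
\begin{proof}
By induction on $A$. For (i), the eliminations are strict and continuous in their principal argument and commute with weakening. Also, if $W\leq W''$, any world independent of $W''$ is independent of $W$. This argument shows at the same time that $D_{B\lto C}$ and $D_{PB}$ are cpos as promised. Part (ii) holds at $\Exp$ because numerals are ground operations, and at $\lto$ and $P$ by Definition~\ref{def:model} and weakening. For (iii) at $B\lto\varphi$, if $g\in R_B$ then $g^\circ\in R_B^\circ$. So $(f\cdot g)^\circ\in R_\varphi^\circ$, and the inductive hypothesis applies. The other cases are immediate.
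\end{proof}

\subsection{Maps as state transformers}

A \emph{cell} is a name with the interface of $\Var$. A \emph{parameter} is a name whose interface has no events. If $W$ consists of cells and parameters, a \emph{store} is an element of $D_W$ whose cell components are numbers.

For $e:W\to\Exp$, write $\sigma,e\ev n$ if $e^\circ(\sigma)=n$. For $f:W\to\alpha$, write $\sigma,f\ev^q_v\sigma'$ if $\sigma$ and $\sigma'$ agree on parameters and there is $(s,(q,v))\in f^\bullet$ such that $s_\ell$ is exact from $\sigma(\ell)$ to $\sigma'(\ell)$ for each cell $\ell$, and $s_w\sqsubseteq\sigma(w)$ for each parameter $w$. A weakened map evaluates as the original does, and leaves the new cells unchanged.

\begin{lem}\label{lem:run}
Read \textup{(E1)--(E8)} with maps in place of terms and $\id_\ell$ in place of $\ell$. Then these rules describe exactly the evaluations of the maps in their conclusions. For \textup{(E8)} this refers to the formula defining $\kw{do}$, whether or not it is single-valued.
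\end{lem}
\begin{proof}
A concatenation is exact if and only if its factors are. On parameters we may raise finitely many constant paths to a common compact element below $\sigma$. This gives (E3). By continuity we may also raise them until any required equation $e^\circ(\sigma)=n$ holds at the source of the path. This gives (E2), and (E1) is immediate.

The closure properties of maps give
\begin{align*}
(s,*)\in(\pi_1x\cdot n)^\bullet&\iff(s,\op{write}(n))\in x^\bullet,\\
((s,r),*)\in(f\cdot\id_\ell)^\bullet&\iff(s,(r,*))\in f^\bullet.
\end{align*}
With the preceding observations, the first line yields (E5) and (E6). The second yields (E7) and (E8). Finally, a path of $\pi_1\id_\ell\cdot e$ consists of a constant path $p$ for $e$ and a single event $\op{write}(z)$ on $\ell$, with $z\sqsubseteq e^\circ(p)$. Exactness forces $z$ to be a number, which gives (E4).
\end{proof}

\begin{cor}\label{cor:exists}
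A sequential system exists.
\end{cor}
\begin{proof}
Take infinitely many cells as names. Let $R^\circ_\Exp(W)$ contain all continuous functions. Let $R_\alpha(W)$ contain the maps for which $(\sigma',v)$ is a partial function of $(\sigma,q)$. This is a system, and $\id_\ell\in R_\Var$ by (E4). Closure under the ground operations follows from Lemma~\ref{lem:run}. For $\kw{do}$, that lemma gives at most one value at each store. This suffices, since every element of $D_W$ lies below a store.
\end{proof}

\subsection{Terms have denotations}

The next lemma has an algebraicity hypothesis, which Lemma~\ref{lem:truncate} will remove.

\begin{lem}\label{lem:fundamental}
Consider a derivation of $U\vdash M:A$ such that $D_B$ is algebraic for every subtype $B$ of a type occurring in it. Then $f=\sem M$ is defined, and every sequential system $R$ has the following properties.
\begin{enumerate}
\item[(a)] If $h_x\in R^\circ_{U(x)}(W)$ for all $x\in U$, then $f^\circ\circ\langle h_x\rangle_x\in R_A^\circ(W)$.
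\item[(b)] Let $\eta$ be a substitution with $\eta_x^\circ\in R^\circ_{U(x)}(W_x)$ for all $x$, and $\eta_x\in R_{U(x)}(W_x)$ for active $x$. Then $f[\eta]\in R_A(\bigcup_xW_x)$.
\end{enumerate}
\end{lem}
\begin{proof}
We use induction on derivations, at first without $Y$, and apply Lemmas~\ref{lem:equations} and~\ref{lem:closure} throughout. The condition on $f[\eta]^\circ$ in (b) always follows from (a). If $A$ is passive, the whole of (b) follows from (a).

\emph{Structural rules.} Identifiers, $\Omega$ and weakening are immediate, and the last observation deals with passification. For contraction, use $h_x$ or $\eta_x$ twice. This is allowed in (b) because the passive world $W_x$ is independent of itself. For activation of $x$, replace $\eta_x$ by $(\eta_x^\circ,\emptyset)$ on $W_x^\flat$. Since $f$ uses only constant paths on $x$, this leaves $f[\eta]$ unchanged up to weakening, and the hypothesis applies.

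\emph{Products, application and dereliction.} These follow from the defining clauses. In an application the contexts of the premises are disjoint, so the two unions of worlds substituted for them are independent. For dereliction, (a) for the premise gives a member of $R_A(W^\flat)$. Its function lies in $R_A^\circ(W)$ and its weakening lies in $R_A(W)$.

\emph{Abstraction.} Let $f=\lambda x.k$. Apply (a) for $k$ to constant functions with value $d\in D_U$ and to an arbitrary related function for $x$. This shows that $k^\circ(d,-)\in D_A$, so $f$ is defined. Using weakenings of the $h_y$ in place of the constants proves (a). For (b), let $g$ be a related argument on a world independent of $\bigcup_yW_y$. Then $(\eta,x\mapsto g)$ is a substitution, and $f[\eta]\cdot g=k[\eta,x\mapsto g]$ is related by hypothesis.

\emph{Promotion and $\kw{do}$.} Here $U$ is passive. Let $k$ denote the premise. Given the $h_x$, put $\eta_x=(h_x,\emptyset)$ on $W^\flat$. By (b) for the premise, $k[\eta]$ is related at $W^\flat$. In particular, taking constants on the empty world shows that every $k(d)$ is invariant. Hence $\op{pro}\,k$ is defined, and so is $\kw{do}(k)$ by Corollary~\ref{cor:exists}. Part (a) now follows from the clause for $P$, or from closure under $\kw{do}$.

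\emph{Other ground operations.} These commute with substitution and preserve $R$.

The lemma therefore holds for each $Y^k$, and for $Y$ by taking suprema. The same induction now covers all derivations.
\end{proof}

\subsection{Finite approximations}

We need three derived forms. For $f:W\to A$ and $a\in T_A$, let $f_a:W\to\Comm$ be the map with $f_a^\bullet=\{(s,*)\mid(s,a)\in f^\bullet\}$. Let $K$ range over command contexts obtained by nesting the forms $C;[-]$ and $\kw{new}(\lambda c.[-])$. Such a context acts on maps into $\Comm$ through the semantics. Define, by induction on the type,
\[
\begin{array}{c|c|c}
&M^\flat&\op{wrap}(M,K,N)\\\hline
\Exp,\ PA&M&M\\
\alpha&\Omega&\kw{mk}_\alpha(\lambda z.K[\kw{call}(N,z)])\\
A\times B&\langle(\pi_iM)^\flat\rangle_{i=1,2}&\langle\op{wrap}(\pi_iM,K,\pi_iN)\rangle_{i=1,2}\\
A\lto B&\lambda x.(Mx)^\flat&\lambda x.\op{wrap}(Mx,K,Nx)
\end{array}
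\]
with $x$ and $z$ fresh. Here $N$, but not $M$, may use the identifiers bound by $K$. Extend $\kw{if}$ to products and procedures in the same way, and to $PA$ by $\kw{promote}(\kw{if}(E,\kw{derelict}\,M,\kw{derelict}\,N))$. The last term is typable because passification applies to each of $E$, $M$ and $N$. Induction on the type gives the following facts.
\begin{itemize}
\item If $W\vdash M:A$ then $W^\flat\vdash M^\flat:A$, with denotation $(\sem M^\circ,\emptyset)$.
\item The denotation $f$ of $\op{wrap}(M,K,N)$ has $f^\circ=\sem M^\circ$ and $f_a=K[\sem N_a]$.
\item At every type, $\kw{if}$ acts as the pointwise conditional on passive values, and its relation is given by the formula of Section~\ref{sec:paths}.
\end{itemize}
For the second fact at $\alpha$, the only exact paths on $z$ are $q\ \op{write}(v)\ v$, where $(q,v)$ is the event performed by $N$. At procedure types, $K$ does not touch the path on the fresh identifier $x$.

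For each $n$ we define a set $T_A^n\subseteq T_A$ and a function $e_A^n$ on $D_A$. These determine the \emph{truncation} of a map into $A$:
\[
f|_n=\bigl(e_A^n\circ f^\circ,\ \{(s,b)\mid\exists a\in T_A^n.\ b\leq a,\ (s,a)\in f^\bullet\}\bigr).
\]
Let $\Path^n(A)$ consist of the paths of length at most $n$ with events in $T_A^n$ and vertices in the image of $e_A^n$. The function $e^n_\Exp$ fixes the numbers up to $n$ and sends the others to $\bot$. The set $T_\alpha^n$ consists of the events $(q,v)$ with $q,v\leq n$. Products are treated componentwise, and
\[
e^n_{B\lto C}(d)=e_C^n\circ d\circ e_B^n,\qquad T^n_{B\lto C}=\Path^n(B)\times T_C^n,\qquad e^n_{PB}(d)=d|_n.
\]

\begin{lem}\label{lem:truncate}
For every type $A$ the following hold.
\begin{enumerate}
\item[(i)] The $e_A^n$ are continuous idempotents on $D_A$ with finite image, increasing to the identity. Hence $D_A$ is algebraic, and its compact elements are those in these images. The $T_A^n$ are finite and increase to $T_A$.
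\item[(ii)] For each $W\vdash M:A$ there is a term $W\vdash M|_n:A$ denoting $\sem M|_n$. Its derivation adds only ground types and subtypes of $A$ and of $\Var\lto\Comm$.
\end{enumerate}
\end{lem}
\begin{proof}
We prove both parts by induction on $A$. For a proper subtype $B$, the hypothesis allows us to apply Lemma~\ref{lem:fundamental} to $x:B\vdash x|_n:B$. By its part (a), composition with $e_B^n$ preserves $R_B^\circ$. So at a procedure type $e_A^n$ maps $D_A$ into itself. By its part (b), $d|_n=\sem{x|_n}[d]$ is invariant whenever $d$ is, which gives the same conclusion at $PB$.

The function $e^n_{B\lto C}(d)$ is determined by a function between two finite sets. The closed map $d|_n$ is determined by $e_B^n(d^\circ)$ and $d^\bullet\cap T_B^n$. So the images are finite. Every path of $B$ lies in $\Path^n(B)$ for all large $n$, and the rest of (i) follows directly from the hypothesis.

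For (ii), use $\kw{if}(M\leq n,M,\Omega)$ at $\Exp$, use $\kw{promote}((\kw{derelict}\,M)|_n)$ at $PB$, and work componentwise at products. At $\alpha$ use
\[
\kw{mk}_\alpha(\lambda z.\ \op{assert}(!z\leq n);\kw{call}(M,z);\op{assert}(!z\leq n)).
\]
At $B\lto C$ we must bound the number of events in the argument. Put
\begin{align*}
X&=\op{wrap}\bigl(x|_n,\ (\op{assert}(!c<n);c:={!c}+1;[-]),\ x|_n\bigr),\\
M|_n&=\lambda x.\op{wrap}\bigl((M(x|_n))|_n,\ \kw{new}(\lambda c.[-]),\ (MX)|_n\bigr).
\end{align*}
The passive value is as required. Along an exact path on $c$, each event of $X$ increments $c$, and is permitted only while $c$ holds less than $n$. Hence there is an exact $r$ from $0$ with $(u,r)\mathrel{\sem X^\dagger}t$ if and only if $t$ has length at most $n$ and $u\mathrel{\sem{x|_n}^\dagger}t$. This holds if and only if $t\leq t'\leq u$ for some $t'\in\Path^n(B)$.

Thus $(s,(u,b))\in\sem{M|_n}^\bullet$ if and only if $(s,(t,b'))\in\sem M^\bullet$ for some such $t,t'$ and some $b'\in T_C^n$ above $b$. Since $(t',b')\leq(t,b')$, we may take $t=t'$. This is the definition of $\sem M|_n$.
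\end{proof}

All the interfaces are therefore algebraic, and every derivation has a denotation.

\section{Soundness}

\begin{thm}[Adequacy]\label{thm:adequacy}
For every derivation of a closed command $M$, we have $M\ev$ if and only if $*\in\sem M^\bullet$.
\end{thm}
\begin{proof}
Suppose first that $M$ does not contain $Y$. We use a binary form of the relations of Section~\ref{sec:values}. Let $W$ range over worlds of cells, and $N$ over terms with free identifiers in $W$. Put $h\sim^\circ_\Exp N$, or $f\sim_\alpha N$, if the two sides have exactly the same evaluations in every store whose domain includes $W$. Extend these relations to all types by the clauses defining $R^\circ$ and $R$, applying each elimination to the term as well as to the map. Thus:
\begin{itemize}
\item $\sim^\circ_\alpha$ always holds, and products are related through their projections;
\item $h\sim^\circ_{PA}N$ means $\op{der}(h,\emptyset)\sim_A\kw{derelict}\,N$ at $W^\flat$;
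\item $h\sim^\circ_{A\lto B}N$ means that $h(k)\sim^\circ_BNL$ whenever $k\sim^\circ_AL$ at a world containing the names of $W$;
\item $f\sim_AN$ always requires $f^\circ\sim^\circ_AN$, and at procedure types it also requires $f\cdot g\sim NL$ whenever $g\sim L$ at a world independent of $W$.
\end{itemize}
Closure under weakening and Lemma~\ref{lem:closure}(iii) hold as before. Two further facts follow by induction on types. If $N\to N'$, then anything related to $N'$ is related to $N$. Also, $\bot$ is related to every term obtained from $\Omega$ by eliminations.

By (E1), (E4) and Lemma~\ref{lem:run} we have $n\sim_\Exp n$ and $\id_\ell\sim_\Var\ell$. Consequently, for related operands, the premises of each evaluation rule hold for the maps exactly when they hold for the terms. Lemma~\ref{lem:run} then shows that all ground operations preserve the relations.

The induction of Lemma~\ref{lem:fundamental} now proves the binary forms of (a) and (b). Each $h_x$ or $\eta_x$ is accompanied by a related term $N_x$, and the resulting function or map is related to $M[N_x/x]_x$. Activation keeps $N_x$, and contraction uses it twice. The only additional step is a head expansion in each of the cases of pairing, abstraction and promotion. For a closed command we obtain $\sem M\sim_\Comm M$, as required.

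In general, let $M^k$ be $M$ with each $Y$ replaced by $Y^k$. By continuity, $\sem M=\bigsqcup_k\sem{M^k}$. The reduction $Y^{j+1}N\to(\kw{derelict}\,N)(Y^jN)$ matches the rule for $Y$, and $Y^0N$ does not reduce. Induction on evaluations therefore shows two things. An evaluation of size at most $k$ is still possible when occurrences of $Y$ are replaced by any $Y^j$ with $j\geq k$. An evaluation using terms $Y^j$ is still possible when these are replaced by $Y$. So $M\ev$ if and only if some $M^k\ev$, and the result follows.
\end{proof}

\section{Definability and full abstraction}

\subsection{Passive values}

\begin{thm}[Definability]\label{thm:definability}
A closed map $f$ is invariant if and only if every $f|_n$ is the denotation of a closed term. For each compact $p\in D_A$ there is a closed term $\lceil p\rceil:A$ denoting $(p,\emptyset)$.
\end{thm}
\begin{proof}
Denotations are invariant by Lemma~\ref{lem:fundamental}, and $f=\bigsqcup_nf|_n$. This gives one implication.

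For the rest, take infinitely many identifiers of each type as names. Let $\Def_A(W)$ be the least set that contains the denotations of derivations $W\vdash M:A$ and is closed under directed suprema. Every operation interpreting a typing rule is defined on these sets and preserves them. Indeed, it does so on denotations, it is continuous in each argument, and its domain is closed under directed suprema. The same holds for $f\mapsto(f^\circ,\emptyset)$, from $\Def_A(W)$ to $\Def_A(W^\flat)$, by means of $M^\flat$.

Define a system by $R_\alpha(W)=\Def_\alpha(W)$ and $R^\circ_\Exp(W)=\{f^\circ\mid f\in\Def_\Exp(W)\}$. The latter depends only on the names of $W$, by passification and activation. We claim that
\[
R_A^\circ(W)=\{h\mid(h,\emptyset)\in\Def_A(W^\flat)\},\qquad R_A(W)=\Def_A(W).
\]
The proof is by induction on $A$. Ground types and products are immediate. At $PB$, use the inverse operations $\op{der}$ and $\op{pro}$, together with $\Def_{PB}(W)=\Def_{PB}(W^\flat)$.

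At $B\lto C$, the inclusions from right to left follow from the closure properties above. For the converses let $x:B$ be fresh, and suppose $h\in R_A^\circ(W)$. The projection onto $x$ is related, by the inductive hypothesis applied to $x^\flat$. So the function $(d,z)\mapsto h(d)(z)$, paired with the empty relation, lies in $\Def_C((W,x)^\flat)$. Activating and abstracting $x$ gives $(h,\emptyset)\in\Def_A(W^\flat)$. Similarly, if $f\in R_A(W)$, then $f\cdot\id_x\in\Def_C(W,x)$ and so $f=\lambda x.(f\cdot\id_x)\in\Def_A(W)$. This proves the claim.

The claim shows that $R$ is sequential. Hence $\Def_A(\emptyset)$ contains every invariant map, and by Lemma~\ref{lem:closure}(ii) it contains every $(p,\emptyset)$.

Now consider the closed maps all of whose truncations are denotations. These include all denotations, by Lemma~\ref{lem:truncate}. They are closed under directed suprema, because each truncation is continuous and has finite image on closed maps. So they include $\Def_A(\emptyset)$. Finally, if $p$ is compact then $(p,\emptyset)$ is one of its own truncations.
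\end{proof}

\subsection{Events and paths}

Paths were not required to satisfy any sequentiality condition. We now show that every path can nevertheless be both tested and produced.

\begin{lem}\label{lem:tests}
Let $p\in D_A$ be compact, let $a\in T_A$, and let $u\in\Path(A)$ have length $n$. From $W\vdash M:A$, denoting $f$, we can construct commands in the context $W$ such that
\begin{align*}
\sem{\op{test}_p(M)}^\bullet&=\{(r,*)\mid r\text{ constant},\ p\sqsubseteq f^\circ(r)\},\\
\sem{\op{test}_a(M)}^\bullet&=\{(s,*)\mid(s,a)\in f^\bullet\},\\
\sem{\op{test}_u(M)}^\bullet&=\{(s,*)\mid s\mathrel{f^\dagger}u\}.
\end{align*}
There is a closed term $\op{produce}_a:A$ whose events are exactly those below $a$. There is also a term $\;\mid c:\Var\vdash\op{produce}_u:A$ such that, for all paths $t$,
\[
t\leq u\iff r\mathrel{\sem{\op{produce}_u}^\dagger}t\text{ for some exact $r$ from $0$ to $n$}.
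\]
\end{lem}
\begin{proof}
We use induction on $A$. We first obtain the terms for a path $u=p_0a_1\cdots a_np_n$ from those for values and events of the same type. Put
\[
\op{test}_u(M)=\op{test}_{p_0}(M);\op{test}_{a_1}(M);\op{test}_{p_1}(M);\cdots;\op{test}_{a_n}(M);\op{test}_{p_n}(M).
\]
Its denotation spells out the definition of $f^\dagger$. Let $\op{produce}_u$ be the nested conditional on $!c$ that selects
\[
\begin{cases}
\op{wrap}(\lceil p_j\rceil,\ (c:=j+1;[-]),\ \op{produce}_{a_{j+1}})&\text{if }{!c}=j<n,\\
\lceil p_n\rceil&\text{if }{!c}=n,\\
\Omega&\text{otherwise.}
\end{cases}
\]
When $c$ holds $j\leq n$, its passive value is $p_j$. Along an exact path from $j<n$, its events are those below $a_{j+1}$, and each moves $c$ to $j+1$. It has no events from $n$. So it passes from $0$ to $n$ precisely by producing a path below $u$.

It remains to treat values and events.

\emph{Ground types.} Put $\op{test}_\bot(M)=\kw{skip}$, and $\op{test}_m(M)=\op{assert}(M=m)$ at $\Exp$. At $\alpha$ put
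\begin{align*}
\op{test}_{(q,v)}(M)&=\kw{new}(\lambda c.\ c:=q;\kw{call}(M,c);\op{assert}(!c=v)),\\
\op{produce}_{(q,v)}&=\kw{mk}_\alpha(\lambda c.\ \op{assert}(!c=q);c:=v).
\end{align*}

\emph{Products.} Test a value by testing both projections, and an event by testing the appropriate projection. Produce an event in its own component, with $\Omega$ in the other.

\emph{Procedures $B\lto C$.} Choose $m$ with $p=e_A^m(p)$. Then $p\sqsubseteq d$ if and only if $p(k)\sqsubseteq d(k)$ for every $k$ in the finite image of $e_B^m$. Indeed, that condition gives $p(z)=p(e_B^mz)\sqsubseteq d(e_B^mz)\sqsubseteq d(z)$ for all $z$. Each $p(k)$ is compact, so we let $\op{test}_p(M)$ be the sequential composite of the commands $\op{test}_{p(k)}(M\lceil k\rceil)$.

For an event $(u,b)$, where $u\in\Path(B)$ has length $n$, put
\begin{align*}
\op{test}_{(u,b)}(M)&=\kw{new}(\lambda c.\ \op{test}_b(M\,\op{produce}_u);\op{assert}(!c=n)),\\
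\op{produce}_{(u,b)}&=\lambda x.\op{wrap}(\Omega,\ (\op{test}_u(x);[-]),\ \op{produce}_b).
\end{align*}
The application is typable because $c$ is fresh. The test admits $s$ exactly when $(s,(t,b))\in f^\bullet$ for some $t\leq u$. By downward closure this is equivalent to $(s,(u,b))\in f^\bullet$. The events of the second term are the pairs $(t,b')$ with $u\leq t$ and $b'\leq b$, which are those below $(u,b)$.

\emph{Passive procedures $PB$.} There are no events. A compact value satisfies $p=p|_m$ for some $m$. So $p^\circ$ is compact, and $p^\bullet$ is the downward closure of the finite set $p^\bullet\cap T_B^m$. Let $\op{test}_p(M)$ be the sequential composite of $\op{test}_{p^\circ}(\kw{derelict}\,M)$ and the commands $\op{test}_b(\kw{derelict}\,M)$ for $b$ in this set.
\end{proof}

\begin{thm}[Full abstraction]\label{thm:fa}
For every context $W$, every type $A$ and all terms $W\vdash M,N:A$,
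\[
M\lesssim N\iff\sem M\sqsubseteq\sem N.
\]
\end{thm}
\begin{proof}
If $\sem M\sqsubseteq\sem N$, then $\sem{C[M]}\sqsubseteq\sem{C[N]}$ for every program context, by monotonicity. Theorem~\ref{thm:adequacy} gives $M\lesssim N$.

Suppose $\sem M\not\sqsubseteq\sem N$. Activation and abstraction preserve and reflect the order, so we may assume that the terms are closed. Then some event lies in $\sem M^\bullet$ but not in $\sem N^\bullet$, or some compact value lies below $\sem M^\circ$ but not below $\sem N^\circ$. Call this event or value $z$, and put
\[
C[-]=(\lambda x.\op{test}_z(x))[-].
\]
By Lemma~\ref{lem:tests}, $*$ is an event of $\sem{C[M]}$ and not of $\sem{C[N]}$. By Theorem~\ref{thm:adequacy}, $C[M]$ terminates and $C[N]$ does not.
\end{proof}

The proof applies to any choice of derivations. Taking $M=N$ shows that the denotation of a typing judgment is independent of its derivation.

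\section{Conservativity results}

\subsection{PCF}

The \emph{PCF types} $\tau$ are built from $\Exp$ by $\times$ and $\lto$. The \emph{PCF terms} are the simply typed terms over these types, with numerals, arithmetic, $\kw{if}$, $\Omega$ and recursion $Y(\kw{promote}\,M)$. They are typable in our language because their types are passive. Their denotations are given by the usual clauses for a model of PCF.

Milner~\cite{Mil77} proved that, up to isomorphism, PCF has exactly one continuous, order-extensional, inequationally fully abstract model.

\begin{thm}\label{thm:pcf}
Every compact element of $D_\tau$ is definable in PCF. The $D_\tau$ form Milner's model, and on PCF terms $\lesssim$ is the contextual preorder of PCF.
\end{thm}
\begin{proof}
Take as names infinitely many cells and infinitely many parameters of each PCF type. For continuous $h:D_W\to D_\tau$, let $\bar h$ agree with $h$ on stores and be $\bot$ elsewhere. Call $h$ \emph{functional} if $\bar h$ lies in the closure under directed suprema of the PCF-definable functions, where cells are read as identifiers of type $\Exp$. The operation $h\mapsto\bar h$ is itself definable, by conditionals on the cells.

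Let $R^\circ_\Exp(W)$ consist of the functional functions. Then so does $R^\circ_\tau(W)$, for every $\tau$. This follows by induction as in Theorem~\ref{thm:definability}: functional functions are closed under application, and a related function is recovered by applying it to a fresh parameter and abstracting.

Let $R_\alpha(W)$ consist of the maps $f$ for which $\sigma,f\ev^q_v\sigma'$ defines a partial function of $(\sigma,q)$ whose components $v$ and $\sigma'(\ell)$ are functional. Here $q$ is regarded as the content of an extra cell, and undefined values as $\bot$. Evaluation of a directed supremum is the union of the evaluations, so this is a system.

We check that it is sequential. By (E1) and (E4), $\id_\ell\in R_\Var$. Hence $f\cdot\id_\ell\in R_\Comm$ whenever $f\in R_{\Var\lto\Comm}$ and $\ell$ is fresh. If $x\in R_\Var$, applying $\pi_1x$ to a fresh parameter of type $\Exp$ shows that the effect of $\pi_1x\cdot n$ is functional in the store and $n$ together. By Lemma~\ref{lem:run}, each ground operation computes its results from these functions and those of its operands by substitution, arithmetic and conditionals. So it preserves $R$.

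Every element of $D_\tau$ therefore lies in the closure of the PCF-definable elements. At PCF types $\op{wrap}(M,K,N)$ is just an $\eta$-expansion of $M$, so truncation takes PCF terms to PCF terms. The last paragraph of the proof of Theorem~\ref{thm:definability} now shows that compact elements are PCF-definable.

The $D_\tau$ are algebraic and ordered pointwise. So if $\sem M\not\sqsubseteq\sem N$ for closed PCF terms, then projections and applications to compact arguments separate them at $\Exp$. By adequacy this gives a separating PCF context. Open terms are treated by abstraction, and Theorem~\ref{thm:fa} supplies the converse. Thus the $D_\tau$ form a fully abstract model of PCF, and Milner's theorem applies.
\end{proof}

\paragraph{Remark.} This describes the model at every type not containing $P$. At such types the clauses for $D$ and $R^\circ$ treat each $\alpha$ as a one-point domain $1$, and respect the isomorphisms $1\times D\cong D$, $[1\to D]\cong D$ and $[D\to1]\cong1$. So each $D_A$ is trivial or a domain of Milner's model, and the events are built freely over these domains. If also every procedure type in $A$ has an active ground type as its final result, then $D_A$ is a finite power of $\N_\bot$, whatever the order of $A$.

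In general one cannot expect an effective description. If the finite images of the $e^1_\tau$ could be tabulated, equivalence in finitary PCF would be decidable, contrary to Loader's theorem~\cite{Loa01}.

\subsection{Basic SCI}\label{sec:basic}

The types of basic SCI are generated by $\lto$ from $\Comm$, $\Nat$ and a type of variables whose reads may have side effects. We represent this last type by $\Acc\times\Nat$. Its events $\mathrm{in}_1(n,0)$ and $\mathrm{in}_2(0,n)$ are the write and read events of~\cite{McC10}. Put
\begin{align*}
\op{ret}(E)&=\kw{mk}_\Nat(\lambda z.\,z:=E),\\
\op{let}\ c\Leftarrow M\ \op{in}\ N&=\op{wrap}\bigl(\Omega,\ \kw{new}(\lambda c.\kw{call}(M,c);[-]),\ N\bigr).
\end{align*}
We keep the affine $\lambda$-calculus and $\kw{skip}$. The other constructs, including the bad-variable constructor, translate as follows.
\[
\begin{array}{l@{\quad\mapsto\quad}l}
n&\op{ret}(n)\\
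M\odot N&\op{let}\ c\Leftarrow M\ \op{in}\ \op{let}\ d\Leftarrow N\ \op{in}\ \op{ret}(!c\odot{!d})\\
M;N&\op{wrap}(\Omega,(M;[-]),N)\\
\kw{ifzero}\ M\ N\ L&\op{let}\ c\Leftarrow M\ \op{in}\ \kw{if}(!c,N,L)\\
!M&\pi_2M\\
M:=N&\kw{new}(\lambda c.\kw{call}(N,c);\kw{call}(\pi_1M,c))\\
\kw{mkvar}\ M\ N&\langle\kw{mk}_\Acc(\lambda c.M\,\op{ret}(!c)),N\rangle\\
\kw{new}\ x\ \kw{in}\ M&\op{wrap}\bigl(\Omega,\kw{new}(\lambda c.[-]),(\lambda x.M)\langle\kw{mk}_\Acc(\lambda d.\,c:={!d}),\op{ret}(!c)\rangle\bigr)\\
\kw{while}\ M\ \kw{do}\ N&Y(\kw{promote}\,H)\langle M,N\rangle
\end{array}
\]
Here $H=\lambda w.\lambda z.\ \op{let}\ c\Leftarrow\pi_1z\ \op{in}\ \kw{if}(!c,(\pi_2z;wz),\kw{skip})$.

\begin{thm}\label{thm:basic}
The translation of a term of basic SCI, with or without $\kw{mkvar}$, denotes the same relation as the term does in McCusker's model. Two terms without $\kw{mkvar}$ are equivalent in basic SCI if and only if their translations are equivalent in the language with passivity and recursion.
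\end{thm}
\begin{proof}
At the translated types there is one passive value and the events are discretely ordered. So paths are sequences of events, and $T_{A\lto B}=T_A^*\times T_B$. Our clauses for the $\lambda$-calculus become those of~\cite[Figure~1]{McC10}.

The form $\op{let}$ concatenates a path on which $M$ answers $n$ with a path of $N$ in which $c$ holds $n$. This gives McCusker's clauses for arithmetic and the conditional. Sequencing, assignment, dereferencing and $\kw{mkvar}$ follow from the formulas for $\op{wrap}$, $\kw{call}$ and $\kw{mk}$. In a block, the pair supplied for $x$ produces, along exact paths from $0$, just those sequences in which each read returns the last value written, or $0$ if there is none. These are McCusker's cell-traces. For the loop, $Y^k$ gives the executions with fewer than $k$ iterations, and their union is his clause.

McCusker's theorem~\cite[Section~9]{McC10} states that two terms of basic SCI are contextually equivalent if and only if they denote the same relation. Combining it with Theorem~\ref{thm:fa} proves the second assertion.
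\end{proof}

\section{Conclusions}

Replacing sequences by paths extends the graph model, and its full abstraction, from basic SCI to the language with passivity and recursion. Events remain as unconstrained as in Reddy's model. The whole difficulty of sequentiality lies in the passive values, and at types without $P$ it is exactly the difficulty already present in PCF.

We have not treated the tensor type of~\cite{OPTT}. A tensor of arguments can be curried, but a procedure returning a tensor has components whose events commute, so its paths are not freely generated. Extending the theorem to such types remains open.

\end{document}
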